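\documentclass[12pt]{amsart}
\usepackage[a4paper, margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[linktocpage=true]{hyperref}
\title[Hilbert Property]{Hilbert Property for Unirational del Pezzo Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{remark}[mydef]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[mydef]{Theorem}
\newtheorem{proposition}[mydef]{Proposition}
\newtheorem{lemma}[mydef]{Lemma}
\newtheorem{corollary}[mydef]{Corollary}
\newtheorem{conjecture}[mydef]{Conjecture}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kb}{\overline{k}}
\newcommand{\cO}{\mathcal{O}}
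\newcommand{\cZ}{\mathcal{Z}}

\begin{document}
\begin{abstract}
Colliot-Th\'el\`ene and Sansuc conjectured that unirational varieties have the Hilbert property. We prove this for del Pezzo surfaces over every Hilbertian field of characteristic zero, with the possible exception of three explicit classes in degree one. We also prove the Hilbert property for the del Pezzo surfaces of degree one which are Jacobians of pencils of plane cubics.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Motivation}
A variety has the \emph{Hilbert property} if its rational points cannot all be accounted for by a proper closed subset and finitely many covers of degree at least two. A unirational variety has many rational points, but those given by a parametrisation come from a single cover. The following conjecture asserts that there are always others.

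\begin{conjecture}[{\cite[p.~190]{CTS}}] \label{conj}
Every unirational variety over a number field has the Hilbert property.
\end{conjecture}

The conjecture would solve the inverse Galois problem (see \cite[Thm.~3.5.9]{TGT}), and it is open already for surfaces. We refer to \cite{FJ} for a survey.

Streeter \cite{Str} proved the Hilbert property for surfaces with two conic fibrations and a suitable rational point, and in particular for del Pezzo surfaces of degree $1$ with a conic fibration. After work of Demeio \cite{Dem} and of Demeio and Streeter \cite{DS}, the conjecture was settled for del Pezzo surfaces of degree at least $2$ by Demeio, Streeter and Winter \cite{DSW1}. This leaves the surfaces of degree $1$ and Picard rank $1$, on which no way is known to produce a rational curve from a general rational point. The Hilbert property was proved for a special family of them in \cite{DSW2}. More recently, Cheltsov, Loginov, Orlov and Prokhorov \cite{CLOP} constructed unirational examples over $\QQ$ which are Zariski dense in moduli. Our aim is to study Conjecture \ref{conj} in this remaining case, starting from an arbitrary parametrisation.

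\subsection{Results}
Let $S$ be a del Pezzo surface of degree $1$ over a field $k$, and let $O$ be the base point of $|-K_S|$. The smooth locus of each anticanonical curve is a group with origin $O$. By a \emph{rational torsion point} of $S$ we mean a point of $S(k)\setminus\{O\}$ which has finite order in one of these groups.

Following \cite[\S3]{CLOP}, we call an anticanonical pencil on a del Pezzo surface of degree at least $2$ \emph{admissible} if its base scheme is reduced, its general member is smooth and all of its geometric members are integral. The Jacobian fibration of such a pencil is the anticanonical fibration of a del Pezzo surface of degree $1$, which we call the \emph{Jacobian} of the pencil.

Our main result is as follows.

\begin{theorem} \label{thm1}
Let $S$ be a unirational del Pezzo surface over a Hilbertian field $k$ of characteristic zero. Then $S$ has the Hilbert property, except possibly when $S$ has degree $1$, Picard rank $1$ and no rational torsion point, and in addition one of the following holds:
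\begin{enumerate}[label=(\alph*)]
\item $S$ is the Jacobian of an admissible pencil on a del Pezzo surface of degree $2$, $3$ or $5$;
\item a smooth anticanonical curve defined over $k$ contains the group scheme $\mu_p$, for some prime $p$ such that $k$ has no primitive $p$th root of unity;
\item all smooth anticanonical curves have $j$-invariant $0$, and $k$ has no primitive cube root of unity.
\end{enumerate}
\end{theorem}

We are not able to decide the three exceptional cases, so we fall short of Conjecture \ref{conj} for all del Pezzo surfaces. Cases (b) and (c) disappear in the presence of enough roots of unity, and case (a) can be excluded by looking at the Galois action on the Picard group.

\begin{corollary} \label{cor1}
Let $k$ be a Hilbertian field of characteristic zero containing all roots of unity, and let $S$ be a unirational del Pezzo surface of degree $1$ over $k$. If $H^1(k,\Pic S_{\kb})=0$, or if the Galois representation $K_S^\perp\otimes\QQ$ is irreducible, then $S$ has the Hilbert property.
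\end{corollary}

For Jacobians of pencils of plane cubics there are no exceptions.

\begin{theorem} \label{thm2}
Over a Hilbertian field of characteristic zero, the Jacobian of every admissible pencil of plane cubics has the Hilbert property.
\end{theorem}

In particular, the examples over $\QQ$ and $\mathbb{C}(t)$ in \cite{CLOP} have the Hilbert property. By \cite[\S4.3]{CLOP}, the surfaces over $\QQ$ of Picard rank $1$ to which Theorem \ref{thm2} applies are Zariski dense in the moduli space of del Pezzo surfaces of degree $1$. The points constructed in \cite{CLOP} and all their multiples form a thin set (Remark \ref{thinrem}), so the proof has to find new ones. These also give the following rank jumps.

\begin{theorem} \label{thm3}
Let $k$ be a number field, and let $(\cZ_t)_{t\in\PP^1}$ be an admissible pencil of plane cubics whose base scheme is irreducible over $k$. Then the set of $t\in\PP^1(k)$ for which $\cZ_t$ is smooth, has a rational point and has Mordell--Weil rank at least $2$ is not thin.
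\end{theorem}

Here the generic rank is $0$. Loughran and Salgado \cite{LS} obtained rank jumps by two on a non-thin set for rational elliptic surfaces with a conic fibration, a structure which the surfaces in Theorem \ref{thm3} do not have.

The proof of Theorem \ref{thm1} has three steps. We first show that every parametrisation has connected fibres over the base of the anticanonical fibration. Multiplication maps then dispose of all covers except those which are \'etale over the generic fibre. Next, we remove the \'etale covers by means of a second genus one fibration, which lives either on a blow-up of $S$ or on a threefold above $S$. Finally, we classify the unirational \'etale covers, and find that outside the exceptional cases a non-trivial one supplies the second fibration.

The use of multiplication maps against ramified covers goes back to Zannier \cite{Zan}. The combination of two genus one fibrations with the theorems of Faltings and Merel is due to Corvaja and Zannier \cite{CZ} and Demeio \cite{Dem}, and was extended to more general families of curves in \cite{DSW2}. Fibre products of two conics, which appear in Proposition \ref{squareprop}, were used in \cite{KM} and \cite{LS}.

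\subsection{Conventions}
From now on, $k$ is a Hilbertian field of characteristic $0$. Varieties are integral and quasi-projective, and unirational means unirational over $k$. We write
\[
K=k(t),\qquad L=k(u,v).
\]

\begin{mydef}
A \emph{parametrisation} of a surface $X$ is a dominant rational map $\PP^2\dashrightarrow X$ over $k$. We also regard it as a point of $X(L)$ lying over the generic point of $X$.
\end{mydef}

Since $k$ is infinite, every unirational surface has a parametrisation.

\section{Background}
We begin with thin sets, following \cite[Ch.~3]{TGT}.

\begin{mydef}
A \emph{cover} of a variety $X$ is a dominant, generically finite morphism of varieties $X'\to X$ of degree at least $2$. A subset of $X(k)$ is \emph{thin} if it lies in the union of a proper closed subset of $X$ and the images of the sets $X_i(k)$ for finitely many covers $X_i\to X$. The variety $X$ has the \emph{Hilbert property} if $X(k)$ is not thin.
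\end{mydef}

The Hilbert property depends only on the function field. As $k$ is Hilbertian, it holds for projective spaces.

\begin{lemma} \label{pullback}
Let $X$ be a surface. Suppose that, for any finitely many covers $X_i\to X$, some parametrisation of $X$ factors through none of the $X_i$. Then $X$ has the Hilbert property.
\end{lemma}
\begin{proof}
If not, then after shrinking $X$ there are finitely many finite \'etale covers $X_i\to X$ such that every rational point lifts to one of them. Let $W\to X$ be a parametrisation as in the statement, with $W\subset\PP^2$ open. Every component of each $W\times_XX_i$ has degree at least $2$ over $W$, and every point of $W(k)$ lifts to one of these components. So $W(k)$ is thin, a contradiction.
\end{proof}

We next fix notation for a del Pezzo surface $S$ of degree $1$; see \cite[\S2]{CLOP} for the facts that follow. Let $Y$ be the blow-up of $S$ at $O$, and let $\pi:Y\to\PP^1$ be the elliptic fibration given by $|-K_Y|$. Its generic fibre is an elliptic curve
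\[
E:\ y^2=x^3+f(t)x+g(t)
\]
over $K$, where we regard $f$ and $g$ as binary forms of degrees $4$ and $6$. All geometric fibres of $\pi$ are integral. Hence the singular ones are nodal, with a simple zero of the discriminant, or cuspidal, with a zero of $f$ and a simple zero of $g$. Let $\Sigma\subset\PP^1(\kb)$ be the set of points below them. There are isomorphisms of Galois modules
\begin{equation} \label{mw}
\Pic S_{\kb}=\ZZ K_S\oplus K_S^\perp,\qquad K_S^\perp\cong E(\kb(t)).
\end{equation}
In particular, $S$ has Picard rank $1$ if and only if $E(K)=0$.

\begin{lemma} \label{torsion}
Let $\Omega\supset\kb$ be an algebraically closed field, and let $D\to\PP^1_\Omega$ be a non-constant morphism from a smooth projective connected curve, unramified over $\Sigma$. Then $E(\Omega(D))$ is torsion-free.
\end{lemma}
\begin{proof}
The surface $Y\times_{\PP^1}D$ is smooth, its fibres over $D$ are integral, and its holomorphic Euler characteristic $\chi$ is the degree of $D\to\PP^1_\Omega$. By \cite[Thm.~8.6]{Shi}, a non-zero section $P$ has canonical height $2\chi+2(P\cdot O)>0$.
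\end{proof}

\begin{lemma} \label{isogeny}
Let $E'$ be an elliptic curve isogenous to $E$ over $K$, and let $\omega\in\kb$ be a primitive cube root of unity. Then $E'\cong E$ over $K(\omega)$. If $f\neq0$, then $E'\cong E$ over $K$.
\end{lemma}
\begin{proof}
Write $E'=E/A$ with $A$ finite. Suppose that $f\neq0$. If $j(E)$ were constant, then $g^2$ would be a constant multiple of $f^3$, and $g$ would have a multiple zero at each zero of $f$, which is impossible. So $j(E)$ is non-constant, and its poles are simple. Since $E/E[n]\cong E$, we may assume that $A$ is cyclic. If a prime $\ell$ divides $\#A$, then $j(E):\PP^1\to X(1)$ factors through a surjection onto $X_0(\ell)$. But $X_0(\ell)\to X(1)$ is ramified at a cusp, so $j(E)$ has a multiple pole. Hence $A=0$.

If $f=0$, then $E$ is the sextic twist of $y^2=x^3+1$ by the separable form $g$. The inertia group at a zero of $g$ acts on the torsion of $E$ through the full group of units of $\ZZ[\omega]$. So $A$ is a finite $\ZZ[\omega]$-submodule of $E_{\mathrm{tors}}\cong\QQ(\omega)/\ZZ[\omega]$. As $\ZZ[\omega]$ is a principal ideal domain, $A$ is the kernel of an endomorphism, and endomorphisms are defined over $K(\omega)$.
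\end{proof}

Although $k$ is an arbitrary Hilbertian field, we will apply two finiteness theorems to finitely generated subfields of $L$.

\begin{theorem} \label{finiteness}
Let $L_0$ be a finitely generated extension of $\QQ$.
\begin{enumerate}[label=(\roman*)]
\item \emph{(Faltings \cite[Ch.~VI]{Fal})} A smooth curve over $L_0$, all of whose geometric components have genus at least $2$, has finitely many $L_0$-points.
\item \emph{(Merel \cite{Mer})} There is an integer $N\geq1$ which kills the $L_0$-rational torsion of every elliptic curve over $L_0$.
\end{enumerate}
\end{theorem}

Merel proves (ii) uniformly for number fields of bounded degree. The general case follows by specialisation: a model of $L_0$ over $\QQ$ has a dense set of closed points of bounded degree, and in characteristic zero torsion injects at a point of good reduction.

\section{Parametrisations and \'etale coverings}
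In this section and the next, $S$ is a del Pezzo surface of degree $1$, with the notation above. A parametrisation $\varphi$ of $Y$ makes $L$ into an extension of $K$ via $\pi\circ\varphi$. Our starting point is that this extension is always regular.

\begin{lemma} \label{connected}
For every parametrisation $\varphi$ of $Y$, the field $\kb(t)$ is algebraically closed in $\kb(u,v)$. Thus the generic fibre of $\pi\circ\varphi$ is geometrically integral.
\end{lemma}
\begin{proof}
We work over $\kb$. Let $T$ be the smooth projective curve whose function field is the algebraic closure of $\kb(t)$ in $\kb(u,v)$, and let $d$ be the degree of $T\to\PP^1$. By L\"uroth's theorem, $T\cong\PP^1$. The relatively minimal model of $Y\times_{\PP^1}T$ is dominated by $\PP^2$. It therefore has $\chi(\cO)=1$, and its minimal discriminant has degree $12$.

The pullback of the Weierstrass equation to $T$ has discriminant of degree $12d$, and is minimal away from the cuspidal fibres. At a point of ramification index $e$ above a cuspidal fibre, $g$ vanishes to order $e$ and $f$ to order at least $e$. Passing to a minimal equation there lowers the order of the discriminant by $12\lfloor e/6\rfloor$. Since $\lfloor e/6\rfloor\leq(e-1)/5$, the Riemann--Hurwitz formula gives
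\[
1=d-\sum\left\lfloor\frac e6\right\rfloor\geq d-\frac{2d-2}{5}=\frac{3d+2}{5}.
\]
Hence $d=1$.
\end{proof}

\begin{mydef}
An \emph{\'etale covering} of $E$ is a finite \'etale $K$-morphism $C\to E$ of degree at least $2$ with $C$ geometrically integral.
\end{mydef}

\begin{proposition} \label{criterion}
Suppose that, for any finitely many \'etale coverings of $E$, some parametrisation of $Y$ factors through none of them. Then $S$ has the Hilbert property.
\end{proposition}
\begin{proof}
We verify the hypothesis of Lemma \ref{pullback}. Finitely many covers of $Y$ give finite morphisms $C_i\to E$ of degrees $d_i\geq2$, where the $C_i$ are smooth projective integral curves over $K$. By Lemma \ref{connected}, no parametrisation factors through a $C_i$ which is not geometrically integral, so we discard these. Choose a parametrisation $\varphi$ which factors through none of the remaining $C_i$ that are \'etale over $E$.

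By Lemma \ref{connected} again, $\varphi$ is a finite morphism $\Gamma\to E$, where $\Gamma$ is a smooth projective geometrically integral $K$-curve with function field $L$. Choose a positive integer $n\equiv1\pmod{\prod d_i}$ such that $n^2$ exceeds the number of geometric branch points of this morphism. We claim that the parametrisation $[n]\circ\varphi$ factors through none of the $C_i$.

Suppose that it factors through one of them, say $\theta:C\to E$, of degree $d$. Then $\varphi$ factors through the second projection of
\[
C'=C\times_{\theta,E,[n]}E\longrightarrow E.
\]
The curve $C'$ is smooth, being \'etale over $C$. It is geometrically integral because $d$ and $n^2$ are coprime. Hence $\Gamma\to C'$ is surjective. If $\theta$ has a branch point $R$, then $C'\to E$ is branched at all $n^2$ points of $[n]^{-1}(R)$, and so is $\varphi$. This contradicts the choice of $n$.

So $\theta$ is \'etale, and $C$ is a torsor under the elliptic curve $J=\Jac C$. The homomorphisms $\theta_*:J\to E$ and $\theta^*:E\to J$ satisfy $\theta_*\theta^*=[d]$. Therefore the morphism
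\[
h:C\to C,\qquad h(P)=P+\frac{n-1}{d}\,\theta^*(\theta(P))
\]
satisfies $\theta\circ h=[n]\circ\theta$. Now $(h,\theta):C\to C'$ is a morphism over $E$ between smooth integral curves of the same degree over $E$, so it is an isomorphism. Thus $\varphi$ factors through $\theta$, contrary to its choice.
\end{proof}

\begin{remark} \label{thinrem}
Multiplication maps alone cannot remove the \'etale coverings. Let $Z$ be the generic member of an admissible pencil of plane cubics, and let $H$ be the class of a line. The parametrisation in \cite{CLOP} is the \'etale covering $\theta:Z\to E$, $P\mapsto[3P-H]$. Every $[n]\circ\theta$ factors through $\theta$, $-\theta$ or $[3]$.
\end{remark}

\section{Transversal families}
We now introduce the structure which will remove the \'etale coverings.

\begin{mydef} \label{transdef}
A \emph{transversal family} on $Y$ consists of morphisms of varieties $\rho:V\to B$ and $\psi:V\to Y$ such that:
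\begin{enumerate}[label=(\roman*)]
\item $\rho$ is smooth and projective, and its geometric fibres are connected curves of genus one;
\item $\psi$ is dominant, and $k(Y)$ is algebraically closed in $k(V)$;
\item the restriction of $\pi\circ\psi$ to the geometric generic fibre of $\rho$ is non-constant and unramified over $\Sigma$.
\end{enumerate}
\end{mydef}

To construct one, it is enough to give rational maps $\rho$ and $\psi$ and to check the conditions on the smooth projective model of the generic fibre of $\rho$, which can then be spread out over an open subset of $B$.

Given a transversal family, let $m$ be the degree of $\mathcal{M}=(\pi\circ\psi)^*\cO(1)$ on the fibres of $\rho$. For a point $x$ of $V$ and an integer $n\geq0$, put
\[
\tau(x)=[mx]-[\mathcal{M}]\in\Pic^0(V_{\rho(x)}),\qquad x_n=x+n\tau(x)\in V_{\rho(x)}.
\]
Both $\tau:V\to\Pic^0_{V/B}$ and $x\mapsto x_n$ are finite surjective morphisms.

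\begin{lemma} \label{genus}
Let $C\to E$ be an \'etale covering, spread out to a finite \'etale cover $U'\to U$ of a dense open subset $U\subset Y$. Then, over a dense open subset of $B$, the fibres of $V\times_YU'\to B$ are smooth curves all of whose geometric components have genus at least $2$.
\end{lemma}
\begin{proof}
By spreading out a smooth compactification, it suffices to treat the generic fibre. Let $\Omega$ be an algebraic closure of $k(B)$, and let $D=V\times_B\Omega$. Suppose that some component of $D\times_YU'$ has smooth projective model $D'$ of genus at most one. Then $D'\to D$ is an \'etale morphism of genus one curves, so it is Galois. Moreover $D'\to\PP^1_\Omega$ is unramified over $\Sigma$.

Let $\mathcal{T}$ be the fibre of $C\to E$ over the point $\psi\in E(k(V))$. It is a finite \'etale $k(V)$-scheme, and it has a point over $\Omega(D')$. Two such points differ by a torsion point of $(\Jac C)(\Omega(D'))$. This group is torsion-free by Lemmas \ref{isogeny} and \ref{torsion}, so the point is unique. It therefore descends along the Galois extension $\Omega(D')/\Omega(D)$, and then along the Galois extension $\Omega(D)/k(V)$. Thus $\psi$ factors through $C$, contradicting Definition \ref{transdef}(ii).
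\end{proof}

\begin{proposition} \label{mainprop}
Let $(V,\rho,\psi)$ be a transversal family, and let $\mathcal{X}\subset V(L)$ be a set which lies in no proper closed subset of $V$. Suppose that, for each $x\in\mathcal{X}$, the class $\tau(x)$ has infinite order and $\psi(x_n)$ is a parametrisation of $Y$ for infinitely many $n$.

Then, for any finitely many \'etale coverings of $E$, there exist $x\in\mathcal{X}$ and $n\geq0$ such that $\psi(x_n)$ is a parametrisation which factors through none of them. In particular, $S$ has the Hilbert property.
\end{proposition}
\begin{proof}
Spread the coverings $C_i\to E$ out to $U_i'\to U$. Choose $x\in\mathcal{X}$ such that $b=\rho(x)$ lies in the open set of Lemma \ref{genus} for every $i$. Choose a finitely generated subfield $k_0\subset k$ over which $Y$, the family, the covers and the rational map $x$ are defined, and put $L_0=k_0(u,v)$. The $x_n$ are distinct $L_0$-points of the curve $V_b$. By Theorem \ref{finiteness}(i), only finitely many of them lift to an $L_0$-point of some $V_b\times_YU_i'$. So there is an $n$ for which $\varphi=\psi(x_n)$ is a parametrisation and, for every $i$, the fibre $\mathcal{T}_i$ of $U_i'$ over $\varphi\in U(L_0)$ has no $L_0$-point.

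It remains to show that $\mathcal{T}_i(L)=\emptyset$. Regard $L$ as an extension of $K$ via $\pi\circ\varphi$. By Lemma \ref{connected}, the torsion of $E(\kb(u,v))$ lies in $E(\kb(t))$, and so it is trivial by Lemma \ref{torsion}. By Lemma \ref{isogeny}, the same holds for $\Jac C_i$. Hence $\mathcal{T}_i$ has at most one point over $\kb(u,v)$. Such a point is algebraic over $L_0$, so it is defined over the Galois extension $\overline{k_0}(u,v)$ of $L_0$. By uniqueness it would be defined over $L_0$, which we have excluded.

The last assertion follows from Proposition \ref{criterion}.
\end{proof}

Our first source of transversal families is the classical construction of Halphen pencils (compare \cite[\S2]{CD}).

\begin{proposition} \label{halphenprop}
If $S$ is unirational and has a rational torsion point, then $S$ has the Hilbert property.
\end{proposition}
\begin{proof}
Let $T$ be the torsion point, of order $m\geq2$. Let $S'$ be the blow-up of $S$ at $T$, and let $F_0\in|-K_{S'}|$ be the strict transform of the anticanonical curve through $T$. Its normal bundle $\mathcal{N}=\cO_{F_0}(O-T)$ has order $m$, so $\mathcal{N}^{\otimes j}$ has no cohomology for $0<j<m$. From $H^1(S',\cO_{S'})=0$ and the sequences
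\[
0\to\cO_{S'}((j-1)F_0)\to\cO_{S'}(jF_0)\to\mathcal{N}^{\otimes j}\to0,
\]
we find that $h^0(jF_0)=1$ for $0\leq j<m$ and that $|mF_0|$ is a pencil without base points. Let $\rho:S'\to\PP^1$ be the associated morphism. Its fibres are geometrically connected, since no smaller multiple of $F_0$ moves, and they have arithmetic genus one by adjunction.

The generic fibre $G$ of $\rho$ is disjoint from $F_0$, so it avoids $O$, and the anticanonical pencil of $S$ induces a map $G\to\PP^1$ of degree $m$. The pullback to $S'$ of each anticanonical curve of $S_{\kb}$ is reduced, so by generic smoothness it meets $G$ transversally. Hence $G\to\PP^1$ is unramified over $\Sigma$. Thus $\rho$ and the birational map $S'\dashrightarrow Y$ define a transversal family $V$.

Let $x\in V(L)$ be a parametrisation of $V$. Then $\tau(x)$ has infinite order and every $x_n$ is a parametrisation. Apply Proposition \ref{mainprop} with $\mathcal{X}=\{x\}$.
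\end{proof}

The second source is the fibre square of a torsor. For a torsor $Z$ under $E$, we denote by $\cZ\to\PP^1$ its relatively minimal model. If $Z$ has a point over $\kb(t)$, then $\cZ_{\kb}\cong Y_{\kb}$ over $\PP^1$, so the geometric fibres of $\cZ$ are integral and anticanonical.

\begin{proposition} \label{squareprop}
Suppose that $E(K)=0$. Let $Z$ be a torsor under $E$ with a point over $\kb(t)$, such that $\cZ$ is unirational. Assume that one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $\cZ$ has a conic fibration;
\item $Z$ is the generic member of an admissible pencil of plane cubics.
\end{enumerate}
Then, for any finitely many \'etale coverings of $E$, there exist a $k$-embedding $K\subset L$ and points $P,Q\in Z(L)$ such that $P-Q\in E(L)$ is a parametrisation which factors through none of them. In particular, $S$ has the Hilbert property.
\end{proposition}
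\begin{proof}
Consider the threefold $\cZ\times_{\PP^1}\cZ$ and the rational map $\psi$ to $Y$ given by $\psi(P,Q)=P-Q$. On generic fibres, $\psi$ is isomorphic to the projection $Z\times_KE\to E$, so it satisfies Definition \ref{transdef}(ii). We first construct $\rho$.

In case (i), let $c:\cZ\to B_0$ be the conic fibration and put $\rho(P,Q)=(c(P),c(Q))$. The geometric generic fibre of $\rho$ is $D_1\times_{\PP^1}D_2$, where $D_1$ and $D_2$ are the fibres of $c$ over independent generic points $b_1$ and $b_2$. By adjunction, $D_i\to\PP^1$ has degree $2$, and so it has two branch points. For each $t\in\PP^1(\kb)$, the reduced curve $\cZ_t$ meets $D_i$ transversally, by generic smoothness. Thus the branch points of $D_i$ are algebraic over $k(b_i)$ but not over $k$, and the two branch loci are disjoint. It follows that $D_1\times_{\PP^1}D_2$ is smooth and connected \cite[Lem.~2.8]{Str}. It is a $(\ZZ/2)^2$-cover of $\PP^1$ with four branch points, none of which lies in $\Sigma$, so it has genus one.

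In case (ii), let $\rho(P,Q)$ be the line through $P$ and $Q$ in $\PP^2$. On the generic line $\ell$, the pencil induces a map $\ell\to\PP^1$ of degree $3$. Only finitely many lines meet a given integral cubic in a single point. So the lines which meet some member of the pencil in a single point form a family of dimension at most one, and $\ell$ is not among them. Hence $\ell\to\PP^1$ is simply branched at four points and has monodromy group $\mathfrak{S}_3$. The fibre of $\rho$ over $\ell$ parametrises ordered pairs of distinct points of $\ell$ with the same image, so it is birational to the Galois closure of $\ell\to\PP^1$. This curve has genus one by the Riemann--Hurwitz formula. It is unramified over $\Sigma$, because $\ell$ meets the singular members transversally.

In both cases we obtain a transversal family $V$ birational to $\cZ\times_{\PP^1}\cZ$. Let $V^\circ$ be a common dense open subset of these two threefolds, chosen to lie over $\PP^1\setminus\Sigma$ and to be disjoint from the diagonal.

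We now construct $\mathcal{X}$. Choose a divisor $A$ of degree $e>0$ on $Z$, and let $\theta:Z\to E$ be the finite morphism $P\mapsto[eP-A]$. Let $P_0\in Z(L)$ be a parametrisation of $\cZ$. The points
\[
x^{(j)}=(P_0,\,P_0+j\theta(P_0)),\qquad j\geq1,
\]
lie over the generic points of pairwise distinct surfaces in $\cZ\times_{\PP^1}\cZ$. So a proper closed subset contains only finitely many of them. All of these points, and the family $V$, are defined over a single finitely generated subfield $L_0\subset L$. Take $N$ as in Theorem \ref{finiteness}(ii). Let $\mathcal{X}$ be the set of those $x^{(j)}$ which lie in $V^\circ$ and outside the proper closed subset $\{N\tau=0\}$. Then $\mathcal{X}$ lies in no proper closed subset, and $\tau(x)$ has infinite order for each $x\in\mathcal{X}$.

Let $x\in\mathcal{X}$. The $x_n$ are distinct points of the integral curve $V_{\rho(x)}$, which meets $V^\circ$, so $x_n=(P,Q)$ lies in $V^\circ(L)$ for all but finitely many $n$. We claim that $P-Q$ is then a parametrisation. Since $x\mapsto x_n$ is finite, the image of $x_n:\PP^2\dashrightarrow V^\circ$ is a surface. This surface dominates $\PP^1$, because a rational map from $\PP^2$ to a product of two smooth genus one curves is constant. So $x_n$ gives an embedding $K\subset L$, and at least one of $P$ and $Q$ lies over the generic point of $Z$. Its image under $\theta$ is a parametrisation of $Y$, so $K$ is algebraically closed in $L$ by Lemma \ref{connected}. Hence $P-Q$ either lies over the generic point of $E$ or belongs to $E(K)=0$. As $P\neq Q$, the claim follows.

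The result is now a consequence of Proposition \ref{mainprop}. The point $x_n$ which it provides can be taken in $V^\circ$, since its proof excludes only finitely many $n$.
\end{proof}

\section{Del Pezzo surfaces}
We first record the known cases of Theorem \ref{thm1}.

\begin{proposition} \label{known}
A unirational del Pezzo surface of degree at least $2$, or of Picard rank at least $2$, has the Hilbert property.
\end{proposition}
\begin{proof}
By the main theorem of \cite{DSW1}, a del Pezzo surface of degree $2$ has the Hilbert property if it has a rational point lying neither on the ramification curve of its anticanonical morphism nor on four exceptional curves. A unirational surface has Zariski dense rational points, so this settles degree $2$. Higher degrees reduce to degree $2$ on blowing up general rational points.

A surface of degree $1$ and Picard rank at least $2$ has an extremal contraction onto a del Pezzo surface of higher degree, or a conic fibration over a conic with a rational point. In the second case, it has the Hilbert property by \cite[Thm.~1.4]{Str}.
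\end{proof}

The next two lemmas analyse the unirational torsors under $E$. We use the following fact (see \cite[Prop.~2.2]{CD}). Over $\kb$, a relatively minimal genus one fibration on a rational surface has at most one multiple fibre, and if it has none then it has a section.

\begin{lemma} \label{multiple}
Let $Z$ be a torsor under $E$ such that $\cZ$ is unirational and $Z(\kb(t))=\emptyset$. Then $S$ has a rational torsion point or satisfies condition \emph{(b)} of Theorem \ref{thm1}.
\end{lemma}
\begin{proof}
The surface $\cZ_{\kb}$ is rational, so it has exactly one multiple fibre, which therefore lies over a point $t_0\in\PP^1(k)$. Let $K_0$ be the fraction field of the strict henselisation of $\PP^1$ at $t_0$, and let $I\cong\widehat{\ZZ}(1)$ be its absolute Galois group. Then $Z(K_0)=\emptyset$. Taking a multiple of the class of $Z$, we obtain an element of $H^1(K_0,E)$ of some prime order $p$ which is fixed by $\Gal(\kb/k)$.

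Let $G$ be the smooth locus of the fibre $Y_{t_0}$. It is the special fibre of the N\'eron model of $E$, and it is connected. By Hensel's lemma, $E(K_0)$ is divisible and $E[p]^I=G[p](\kb)$. The Kummer sequence and the Weil pairing give isomorphisms of $\Gal(\kb/k)$-modules
\[
H^1(K_0,E)[p]\cong H^1(I,E[p])\cong\Hom(\mu_p,E[p]_I)\cong\Hom(G[p],\ZZ/p).
\]
So there is a surjection $G[p]\to\ZZ/p$ over $k$.

If $Y_{t_0}$ is singular, then $G[p]$ has order at most $p$, so $G[p]\cong\ZZ/p$ and $S$ has a rational torsion point. If $Y_{t_0}$ is smooth, then the Weil pairing identifies the kernel of the surjection with $\mu_p$. This gives a rational torsion point when $k$ contains a primitive $p$th root of unity, and condition (b) otherwise.
\end{proof}

\begin{lemma} \label{nomultiple}
Suppose that $E(K)=0$. Let $Z$ be a torsor under $E$ such that $\cZ$ is unirational, $Z(K)=\emptyset$ and $Z(\kb(t))\neq\emptyset$. Then either $S$ has the Hilbert property, or else $S$ satisfies condition \emph{(a)} of Theorem \ref{thm1}, $H^1(k,\Pic S_{\kb})\neq0$ and $K_S^\perp\otimes\QQ$ is reducible.
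\end{lemma}
\begin{proof}
The class of $Z$ is a non-zero element of $H^1(k,E(\kb(t)))$, and this group equals $H^1(k,\Pic S_{\kb})$ by \eqref{mw}. For $j\geq1$, the torsor $\Pic^j_{Z/K}$ has class $j[Z]$ and is dominated by $Z$. We may therefore assume that the class of $Z$ has prime order $p$.

Let $F=-K_{\cZ}$ be the class of a fibre. As the geometric fibres are integral, there is an exact sequence of Galois modules
\[
0\to\ZZ F\to\Pic\cZ_{\kb}\to\Pic Z_{\kb(t)}\to0.
\]
It identifies $F^\perp/\ZZ F$ with $E(\kb(t))\cong K_S^\perp$. In particular, $\cZ$ has Picard rank $2$. Since $\Pic^p_{Z/K}$ has a $K$-point and $H^1(k,\ZZ)=0$, there is also a Galois-invariant class $M\in\Pic\cZ_{\kb}$ with $M\cdot F=p$.

The canonical class of $\cZ$ is not nef, so $\cZ$ has an extremal contraction over $k$ (see \cite[\S III.2]{Kol}). If this is a conic fibration, we apply Proposition \ref{squareprop}(i). Otherwise it contracts a Galois orbit $e_1,\dots,e_d$ of disjoint $(-1)$-curves onto a smooth surface $X$ with $K_X^2=d$. As $X$ has Picard rank $1$ and $-K_X$ is effective and non-zero, $X$ is a del Pezzo surface of degree $d$. The fibres of $\cZ$ map to an admissible pencil on $X$, with Jacobian $S$. The $e_i$ are sections, so $d\neq1$. Having Picard rank $1$, the surface $X$ is neither of degree $7$ nor the blow-up of $\PP^2$ at a point.

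The class $M$ is the sum of an integer multiple of $\sum e_i$ and the pullback of an invariant class on $X_{\kb}$. If $d\leq6$, then $K_X$ is primitive and so generates the invariant classes, whence $d$ divides $M\cdot F=p$. If $d=8$, then they are generated by $K_X/2$, and $4$ divides $p$, which is absurd. Therefore $d\in\{2,3,5,9\}$.

If $d=9$, then $X\cong\PP^2$ because $X(k)\neq\emptyset$, and we apply Proposition \ref{squareprop}(ii). If $d\in\{2,3,5\}$, then condition (a) holds, and the classes $e_i-e_j$ span a subrepresentation of dimension $d-1$ in the $8$-dimensional space $(F^\perp/\ZZ F)\otimes\QQ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} and Corollary \ref{cor1}]
Let $S$ be a unirational del Pezzo surface without the Hilbert property. By Propositions \ref{known} and \ref{halphenprop}, it has degree $1$, Picard rank $1$ and no rational torsion point. In particular, $E(K)=0$. Assume that (b) and (c) fail, as they do when $k$ contains all roots of unity.

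Choose a parametrisation of $Y$. By Lemma \ref{connected}, it is a finite morphism $\Gamma\to E$ of smooth projective geometrically integral $K$-curves. Let $\Gamma\to Z\to E$ be its maximal \'etale subcover, given by the compositum of the everywhere unramified subextensions of $L/K(E)$. Then $Z$ is a genus one curve whose Jacobian is isogenous to $E$. Since (c) fails, Lemma \ref{isogeny} shows that $Z$ is a torsor under $E$. Its model $\cZ$ is unirational.

If $Z(K)\neq\emptyset$, then $Z\cong E$, and by maximality $\Gamma\to Z\cong E$ is a parametrisation which factors through no \'etale covering. Proposition \ref{criterion} would then give the Hilbert property. So $Z(K)=\emptyset$. Since (b) fails and $S$ has no rational torsion point, Lemma \ref{multiple} gives $Z(\kb(t))\neq\emptyset$. By Lemma \ref{nomultiple}, condition (a) holds, which proves the theorem. The same lemma shows that $H^1(k,\Pic S_{\kb})\neq0$ and that $K_S^\perp\otimes\QQ$ is reducible, which proves the corollary.
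\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $S$ be the Jacobian and $Z$ the generic member of the pencil. The surface $\cZ$ is rational, and it dominates $S$ by Remark \ref{thinrem}. If $S$ has Picard rank at least $2$, we apply Proposition \ref{known}. Otherwise $E(K)=0$. The base points give points of $Z$ over $\kb(t)$, so Proposition \ref{squareprop}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The group $\Pic\cZ$ is generated by the class of a line and the sum of the nine exceptional curves. It has rank $2$, so $E(K)=0$. Every divisor has degree divisible by $3$ on the fibres, so $Z(K)=\emptyset$.

Each class $\eta\in H^1(K,E[3])$ defines an \'etale covering $C_\eta\to E$. For an extension $L'/K$, a point of $E(L')$ lifts to $C_\eta(L')$ if and only if its image under the Kummer map $\delta:E(L')/3E(L')\to H^1(L',E[3])$ is the restriction of $\eta$. The covering $\theta:Z\to E$ of Remark \ref{thinrem} is $C_\xi$ for some $\xi\neq0$.

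Apply Proposition \ref{squareprop} to $C_0$, $C_\xi$ and $C_{-\xi}$, obtaining an embedding $K\subset L$ and points $P,Q\in Z(L)$. By Lemma \ref{connected}, $L/K$ is regular. So $E(L)$ is torsion-free and the restriction $\xi_L$ is non-zero. We have
\[
\delta(\theta(P))=\xi_L,\qquad\delta(P-Q)\notin\{0,\xi_L,-\xi_L\}.
\]
Thus $\theta(P)$ and $P-Q$ are independent in $E(L)/3E(L)$, and hence in $E(L)$.

By N\'eron's specialisation theorem \cite[\S11.1]{LMW}, they remain independent at all $w\in\PP^2(k)$ outside a thin set. After enlarging this thin set, the curve $\cZ_{t(w)}$ is smooth for every such $w$; it contains $P(w)$ and has rank at least $2$. The map $t:\PP^2\dashrightarrow\PP^1$ has geometrically integral generic fibre, so the preimage of a thin set under it is thin. The values $t(w)$ therefore do not form a thin set.
\end{proof}

\end{document}
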